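\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[Gauss maps of embedded self-shrinkers]{Picard Type Theorems for the Gauss Maps\\ of Embedded Self-Shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a properly embedded self-shrinker in $\R^3$ which is neither a plane nor a round cylinder. We prove that its Gauss map takes almost every value in the unit sphere, with no assumption on topology, curvature or entropy. The normals of $M$ in the ball of radius $R\ge2$ are $C/R$-dense in the sphere, for a universal constant $C$. If $M$ has finite topology, only finitely many values can be omitted. The analogous statements fail in higher dimensions.
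\end{abstract}

\maketitle

\section{Introduction}

Bernstein's theorem is the first step in the value distribution theory of the Gauss map of a minimal surface. Osserman \cite{O} showed that the normals of a complete non-flat minimal surface in $\R^3$ are dense in the sphere. Xavier \cite{X} proved that only finitely many directions are omitted, and Fujimoto \cite{F} found the sharp number, four. For self-shrinkers the Bernstein theorem is due to Ecker--Huisken \cite{EH} and Wang \cite{W1}. Ding--Xin--Yang \cite{DXY} asked which restrictions on the Gauss image force a proper self-shrinker to be a linear subspace or a cylinder. They proved that a properly immersed self-shrinking hypersurface is a hyperplane if its Gauss map omits a closed half of an equator.

In this paper we study their question for properly embedded surfaces in $\R^3$. The Gauss image of a plane is a point, and that of a round cylinder is a great circle. We show that in every other case it is essentially the whole sphere. The shape of the omitted set plays no role. In particular, its complement may contain many closed geodesics, so the convex geometry of the target used in \cite{DXY} is not available.

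The next section contains the basic inequality. The two sides of an embedded surface of positive genus contain linked loops. An omitted normal direction produces a flow which tries to pull these loops apart. Since it cannot succeed, the Gauss map must approach the omitted value at an integrable rate, see Proposition \ref{link}. The argument is a quantitative form of the deformation lemma of Morse theory on a manifold with boundary. It applies to self-shrinkers through Brendle's classification in genus zero \cite{Br}, on which all our rigidity theorems depend.

In \S 3 we allow arbitrary topology. We first localize Brendle's theorem to a ball of universal radius. This gives Theorem \ref{dense}: if the Gauss map omits a cap of radius $\ep$ on the ball of radius $C/\ep$, then $M$ is a plane or a round cylinder. Local rigidity theorems under an entropy bound were obtained by Colding--Ilmanen--Minicozzi \cite{CIM} for mean convex self-shrinkers and by Guang--Zhu \cite{GZ} for graphical ones. We then prove a curvature estimate of Landau type at points whose normal is close to two omitted values. Together with the quadratic area growth, it shows that the omitted set has measure zero, see Theorem \ref{ae}.

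In \S 4 we assume finite topology, so that Wang's description of the ends \cite{W3} applies. Theorem \ref{picard} says that the omitted set is finite. More precisely, an omitted value must be the normal of an asymptotic cone at an inflection point of its link.

The restriction to surfaces is necessary, as we show by an example in \S 5. Our method uses embeddedness and codimension one, and it does not improve the slope condition of \cite{DXY} in higher codimension. A version of Montel's theorem needed in \S 3 is proved in an appendix.

\section{Gauss maps for embedded surfaces}

Let $M$ be a connected, smooth, properly embedded surface without boundary in $\R^3$, with position vector $X$ and second fundamental form $B$. It separates $\R^3$ into two open sets $\Omega^+$ and $\Omega^-$. The Gauss map $\g:M\to S^2$ is the unit normal pointing into $\Omega^+$. We write $\BB_R$ for the open ball of radius $R$ about the origin. A surface is called \emph{planar} if any two loops in it have even intersection number. For a compact oriented surface with boundary, this means that every component has genus zero.

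The surface $M$ is a self-shrinker if its mean curvature vector satisfies
\begin{equation}\label{SS}
H=-\frac{X^N}{2}.
\end{equation}
Equivalently, $M$ is minimal for the metric $\rho\,dX^2$, where $\rho=e^{-|X|^2/4}$. Let $\mathcal L=\Delta-\frac12\lan X,\nabla(\cdot)\ran$ be the drift Laplacian. On a self-shrinker one has, for every constant vector $e$,
\begin{equation}\label{L}
\mathcal L\lan\g,e\ran=-|B|^2\lan\g,e\ran,\qquad \mathcal L|X|^2=4-|X|^2,
\end{equation}
see \cite{CM1,DXY}. A proper self-shrinker has quadratic area growth \cite{DX}. Its entropy equals $\frac1{4\pi}\int_M\rho$ by \cite[Lemma 7.10]{CM1}. Hence, with a universal constant $C$,
\begin{equation}\label{area}
\operatorname{Area}(M\cap\BB_t)\le Ct^2\int_M\rho,\qquad \int_M|X|^2\rho=4\int_M\rho .
\end{equation}
The second identity shows that $M$ meets $\overline\BB_2$.

We call the planes through the origin, the sphere of radius $2$, and the rotations of $S^1(\sqrt2)\times\R$ the \emph{standard} self-shrinkers. Brendle \cite[Theorem 2]{Br} proved that a properly embedded planar self-shrinker in $\R^3$ is standard.

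The rest of this section does not use \eqref{SS}. Fix $v\in S^2$, $r>0$, and a smooth function $f$ on $\R^3$ with
\begin{equation}\label{f}
f(0)=0,\qquad |Df-v|\le\tfrac12 .
\end{equation}
The main example is $f=\lan X,v\ran$. Put $N=Df/|Df|$ and
\begin{equation}\label{d}
d(t)=\min\big\{|\g(p)-N(p)|:\ p\in M,\ |p|=t,\ |f(p)|\le2r\big\},
\end{equation}
with $d(t)=2$ if there is no such point. By properness $d$ is lower semicontinuous.

\begin{pro}\label{link}
Suppose that $M\cap\BB_r$ is not planar. If $R>r$ and $d>0$ on $[0,R]$, then
\begin{equation}\label{basic}
\int_r^R d(t)\,dt\le32r.
\end{equation}
\end{pro}

\begin{proof}
Suppose not. Then there is a positive continuous function $\delta\le d$ on $[0,R]$ with $\int_r^R\delta>32r$. Extend it by a constant to $[R,\infty)$, and regard it as a function of $|X|$.

The set $K=M\cap\overline\BB_R\cap\{|f|\le2r\}$ is compact. Extend $\g$ to a smooth unit vector field near $M$. Choose a smooth compactly supported function $0\le\chi\le1$ which equals $1$ on $K$, and on whose support $\g$ is defined and $|\g-N|\ge\delta/2$. Set
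$$W=\chi\g-N=\chi(\g-N)+(1-\chi)(-N).$$
Since $-\lan\g-N,N\ran=\frac12|\g-N|^2$ and $\delta\le 2$, we have
$$-\lan W,N\ran\ge\frac\delta4\big(\chi|\g-N|+1-\chi\big).$$
As $|Df|\ge\frac12$, it follows that
\begin{equation}\label{W}
\lan W,Df\ran<0,\qquad |\lan W,Df\ran|\ge\frac\delta8|W|.
\end{equation}

Let $\zeta$ be a smooth function on $\R$ which is positive on $(-2r,2r)$ and zero elsewhere. Let $\Phi_\tau$ be the flow of the bounded vector field $\zeta(f)W$. On $\BB_r$ we have $|f|<\frac32r$. Along a trajectory through a point of $\BB_r$, the function $f$ is monotone and stays in $(-2r,2r)$. By \eqref{W}, the integral of $\delta$ with respect to arc length along this trajectory is at most $32r$. So the trajectory stays in $\BB_R$ for all $\tau\in\R$.

There are two consequences. First, whenever such a trajectory meets $M$, it does so at a point of $K$ where
$$\lan\zeta(f)W,\g\ran=\zeta(f)\big(1-\lan N,\g\ran\big)>0.$$
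Therefore
\begin{equation}\label{sides}
\Phi_\tau(\Omega^+\cap\BB_r)\subset\Omega^+,\qquad \Phi_{-\tau}(\Omega^-\cap\BB_r)\subset\Omega^-\qquad(\tau\ge0).
\end{equation}
Secondly, $\zeta(f)\lan W,Df\ran$ has a negative upper bound on the compact set $\overline\BB_R\cap\{|f|\le\frac32r\}$. Hence for large $T$
\begin{equation}\label{apart}
\Phi_T(\BB_r)\subset\{f<0\},\qquad \Phi_{-T}(\BB_r)\subset\{f>0\}.
\end{equation}

Let $a\subset\Omega^+\cap\BB_r$ and $b\subset\Omega^-\cap\BB_r$ be loops. By \eqref{sides}, the loops $\Phi_\tau(a)$ and $\Phi_{-\tau}(b)$ are disjoint for $0\le\tau\le T$. Since $\lan Df,v\ran>0$, \eqref{apart} shows that $\Phi_T(a)-sv$ and $\Phi_{-T}(b)+sv$ are disjoint for all $s\ge0$. For large $s$ they are separated by a plane. Thus the linking number $\operatorname{lk}(a,b)$ is zero.

Now take loops $\alpha,\beta$ in $M\cap\BB_r$ which meet transversally in an odd number of points. Put $\alpha_s=\alpha+s\g$ and $\beta_s=\beta+s\g$ for small $|s|$. The loops $\alpha_s$ and $\beta_{-s}$ meet only when $s=0$, and then they cross each other once at each intersection point. So
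$$\operatorname{lk}(\alpha_s,\beta_{-s})-\operatorname{lk}(\alpha_{-s},\beta_s)$$
is odd for small $s>0$. But we have just shown that both terms vanish.
\end{proof}

\section{Rigidity results for arbitrary topology}

From now on $M$ is a properly embedded self-shrinker in $\R^3$. To make Proposition \ref{link} uniform in $M$, we have to find a handle at bounded distance from the origin. We use three known results.

\begin{enumerate}
\item[(a)] (Ding--Xin \cite{DX} for compact $M$, Brendle--Tsiamis \cite{BT} in general.) If $\phi$ is a compactly supported Lipschitz function on $M$ with $\int_M\phi\rho=0$, then $\int_M\phi^2\rho\le4\int_M|\nabla\phi|^2\rho$.
\item[(b)] (White \cite[Theorem 1.1]{Wh}; compare Colding--Minicozzi \cite{CM2}.) Consider a sequence of properly embedded minimal surfaces in a Riemannian $3$-manifold, with area and genus uniformly bounded on compact sets. A subsequence converges to a smooth properly embedded minimal surface. Along each unstable two-sided component of the limit, the convergence is smooth with multiplicity one.
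\item[(c)] (Bernstein--Wang \cite[Corollary 1.2]{BW}.) The entropy of a standard self-shrinker is at most $\sqrt{2\pi/e}$. There is $\delta_0>0$ such that every other properly embedded self-shrinker in $\R^3$ has entropy at least $\sqrt{2\pi/e}+\delta_0$.
\end{enumerate}

\begin{pro}\label{local}
There is a universal constant $R_0\ge9$ such that $M$ is standard whenever $M\cap\BB_{R_0}$ is planar.
\end{pro}

\begin{proof}
We first bound $m=\int_M\rho$, assuming that $M\cap\BB_9$ is planar. The argument localizes Hersch's method \cite{He}; for compact self-shrinkers compare \cite{DX}.

Choose a regular value $s\in(8,9)$ of $|X|$ on $M$. The components of $M\cap\overline\BB_s$ have genus zero, so they embed conformally in $S^2$ with disjoint images. Denote the resulting map by $\Psi$. Its Dirichlet energy is at most $8\pi$. Let $\eta$ be the function of $|X|$ which is $1$ on $[0,4]$, is $0$ on $[8,\infty)$, and is linear in between. By Hersch's lemma we may compose $\Psi$ with a M\"obius transformation so that $\int_M\eta\Psi\rho=0$.

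By \eqref{area}, $\int_{M\setminus\BB_4}\rho\le m/4$. Applying (a) to the components of $\eta\Psi$, and using $|\Psi|=1$ and $\rho\le1$, we get
$$\frac34m\le\int_M\eta^2\rho\le4\int_M\big(\eta^2|\nabla\Psi|^2+|\nabla\eta|^2\big)\rho\le32\pi+\frac m4 .$$
Thus
\begin{equation}\label{ent}
\int_M\rho\le64\pi .
\end{equation}

Suppose now that $M_j$ are non-standard self-shrinkers with $M_j\cap\BB_j$ planar, $j\ge9$. By \eqref{area} and \eqref{ent}, (b) applies in the metric $\rho\,dX^2$. The limit $M_\infty$ is not empty, because every $M_j$ meets $\overline\BB_2$. Each component of $M_\infty$ is two-sided and has quadratic area growth. It is unstable, since the second variation
$$\int\Big(|\nabla\phi|^2-\big(|B|^2+\tfrac12\big)\phi^2\Big)\rho$$
is negative for cut-off functions tending to $1$. So the convergence is smooth with multiplicity one.

Loops in $M_\infty$ lift to $M_j$ for large $j$, hence $M_\infty$ is planar. By Brendle's theorem its components are standard. Any two standard self-shrinkers intersect, so there is only one component. Finally, \eqref{area} and \eqref{ent} give $\int_{M_j\setminus\BB_t}\rho\le256\pi t^{-2}$. Hence the entropy of $M_j$ converges to that of $M_\infty$, which contradicts (c).
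\end{proof}

\begin{thm}\label{dense}
There is a universal constant $C$ with the following property. Let $M$ be a properly embedded self-shrinker in $\R^3$ which is neither a plane nor a round cylinder. Then for every $v\in S^2$ and every $R\ge2$ there is a point $p\in M\cap\overline\BB_R$ with
$$|\g(p)-v|\le\frac CR .$$
\end{thm}

\begin{proof}
Take $C=64R_0$. The statement is clear for the sphere. It is also clear for $R\le2R_0$, since $M$ meets $\overline\BB_2$. In the remaining case $M\cap\BB_{R_0}$ is not planar, by Proposition \ref{local}. Let $\delta$ be the minimum of $|\g-v|$ on $M\cap\overline\BB_R$. If $\delta>0$, Proposition \ref{link} with $f=\lan X,v\ran$ gives $\delta(R-R_0)\le32R_0$. Hence $\delta\le64R_0/R$.
\end{proof}

We next study the omitted set
$$\mathcal O=S^2\setminus\g(M).$$
It is a Borel set, because $\g(M)$ is $\sigma$-compact. Let $d(t,v)$ be the function \eqref{d} for $f=\lan X,v\ran$ and $r=R_0$. It is lower semicontinuous in $(t,v)$. If $M$ is not standard, then
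\begin{equation}\label{int}
\int_{R_0}^\infty d(t,v)\,dt\le32R_0\qquad\text{for all }v\in\mathcal O.
\end{equation}
So for most large $t$ an omitted value is much closer than $1/t$ to the curve $\g(M\cap\partial\BB_t)$. The genus of $M$ may be infinite, and we have no useful bound on the length of this curve. We shall estimate only the part of it which comes near $\mathcal O$.

\begin{lem}\label{landau}
Suppose that $\mathcal O$ has at least five points. There are positive constants $t_0,c,\Lambda$, depending on $M$, with the following property. Let $p\in M$ with $t=|p|\ge t_0$, and let $v,v'\in\mathcal O$ satisfy
$$\frac1t\le|v-v'|\le\frac2t,\qquad|\g(p)-v|\le\frac1t,\qquad|\lan p,v\ran|\le2R_0.$$
Then the intrinsic ball of radius $c/t$ about $p$ lies in an embedded disc in $M$ on which $|B|\le\Lambda$ and $|X|$ has no critical point.
\end{lem}

\begin{proof}
Constants in this proof depend only on $M$. We first claim that
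\begin{equation}\label{curv}
|B|\le C(1+|X|).
\end{equation}
Otherwise choose $p_j\in M$ with $|B|(p_j)/(1+|p_j|)\to\infty$. In the Euclidean ball of radius $(1+|p_j|)^{-1}$ about $p_j$, maximize the product of $|B|$ and the distance to the boundary. Rescale about the maximum point so that $|B|=1$ there. By \eqref{SS} the rescaled mean curvature tends to zero. A subsequence converges smoothly to a complete, oriented, non-flat immersed minimal surface. Its Gauss map is non-constant and, with a suitable orientation, holomorphic. Every value of this map is taken with nonzero local degree, so it is also taken by the approximating Gauss maps. Thus the limit omits $\mathcal O$. This contradicts Fujimoto's theorem \cite{F}, and \eqref{curv} follows.

By \eqref{curv}, \eqref{SS} and Schauder estimates, the surface $tM$ is near $tp$ a graph over a disc of fixed radius, with uniform $C^k$ bounds for each $k$. Hence there is a conformal embedding $\varphi$ of the unit disc $\DD$ into $M$ with $\varphi(0)=p$, whose conformal factor lies between $c_1/t$ and $1/t$. Put $s=|\g-v|$. On $\varphi(\DD)$ we have
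\begin{equation}\label{H}
2|H|=|\lan X,\g\ran|\le|\lan X,v\ran|+|X|s\le C(1+ts).
\end{equation}

Let $w$ be the stereographic coordinate on $S^2$ with $w(v)=0$ and $|w|=1$ on the equator. Let $T$ be the M\"obius transformation $w\mapsto tw$. Its conformal factor at $\g$ is
$$\lambda=\frac{t}{1+(t^2-1)s^2/4}.$$
By \eqref{H}, $\lambda|H|\le Ct$. The trace-free part of $d\g$ is anticonformal, and its trace part has size $|H|/2$. So, for a suitable orientation of $\DD$, the map $F=T\circ\g\circ\varphi$ satisfies
$$|\bar\partial F|\le C,$$
where the norm is taken in the spherical metric.

The map $F$ omits $T(v)$, where $w=0$, and $T(v')$, where $\frac12\le|w|\le2$. Of two fixed points of $\mathcal O$, one is at a definite distance from $v$. Its image under $T$ has $|w|\ge3$ if $t_0$ is large. Thus $F$ omits three uniformly separated values. By Lemma \ref{montel} in the appendix, there is a uniform $\ell>0$ such that $F$ maps the disc $\DD_\ell$ of radius $\ell$ into the cap of angular radius $\frac12$ about $F(0)$. Since $|\g(p)-v|\le1/t$, the angle between $F(0)$ and $v$ is less than $1$ for large $t$. Hence $F(\DD_\ell)\subset\{|w|\le1\}$, and so
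\begin{equation}\label{osc}
|\g-v|\le\frac2t\qquad\text{on }\varphi(\DD_\ell).
\end{equation}

For a unit vector $e\perp v$, the function $\lan\g,e\ran$ is bounded by $2/t$ on this disc. In the coordinate $\varphi$, the first equation in \eqref{L} is a linear elliptic equation with bounded coefficients, by \eqref{curv}. The interior gradient estimate gives $|\nabla\lan\g,e\ran|\le C$ on $\varphi(\DD_{\ell/2})$. In view of \eqref{osc}, this bounds $|B|=|d\g|$ there. Also, \eqref{H} and \eqref{osc} give $|\lan X,\g\ran|\le C<|X|$, so $|X|$ has no critical point there. The disc $\varphi(\DD_{\ell/2})$ has the required properties.
\end{proof}

\begin{thm}\label{ae}
Let $M$ be a properly embedded self-shrinker in $\R^3$. If its Gauss map omits a set of positive measure in $S^2$, then $M$ is a plane or a round cylinder.
\end{thm}

\begin{proof}
Clearly $M$ is not the sphere. Suppose that it is not standard, so that \eqref{int} holds. By the theorems of Lebesgue and Egorov, there is a compact set $\mathcal O'\subset\mathcal O$ of positive measure on which the density ratios of $\mathcal O$ tend to $1$ uniformly. Enlarge $t_0$ so that $t_0\ge R_0$ and, for all $v\in\mathcal O'$ and $t\ge t_0$, there is $v'\in\mathcal O$ with $1/t\le|v-v'|\le2/t$.

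Let $0<\ep<\min\{1,c/2\}$. For a regular value $t\ge t_0$ of $|X|$, let $L(t)$ be the length of $\Gamma_t=M\cap\partial\BB_t$, and put
$$Y_t=\{v\in\mathcal O':\ d(t,v)\le\ep/t\}.$$
For each $v\in Y_t$ choose $p_v\in\Gamma_t$ which realizes $d(t,v)$. Lemma \ref{landau} applies at $p_v$. Among these points choose a maximal collection $p_1,\dots,p_k$ with mutual intrinsic distances at least $2\ep/t$.

The intrinsic balls of radius $\ep/t$ about the $p_i$ are disjoint. The component of $\Gamma_t$ through $p_i$ leaves the $i$-th ball. Indeed, it would otherwise be a closed curve in the disc of Lemma \ref{landau}, and would enclose a critical point of $|X|$. Hence $k\le tL(t)/\ep$.

By maximality and the bound $|B|\le\Lambda$, every $v\in Y_t$ is within distance $(1+2\Lambda)\ep/t$ of some $\g(p_i)$. Therefore
$$|Y_t|\le Ck\frac{\ep^2}{t^2}\le C\ep\frac{L(t)}t,$$
with $C$ independent of $\ep$ and $t$. By the coarea formula and \eqref{area}, $\int_T^{2T}L(t)\,dt\le CT^2$. We may thus fix $\ep$ so small that
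$$\int_T^{2T}|Y_t|\,dt\le\frac T2|\mathcal O'|\qquad\text{for all }T\ge t_0.$$
It follows that
$$\int_T^{2T}\!\!\int_{\mathcal O'}d(t,v)\,dv\,dt\ge\frac{\ep}{2T}\int_T^{2T}\big(|\mathcal O'|-|Y_t|\big)\,dt\ge\frac\ep4|\mathcal O'|.$$
The sum over $T=2^jt_0$, $j\ge0$, diverges. By \eqref{int} it is at most $32R_0|\mathcal O'|$, a contradiction.
\end{proof}

Every great circle is the Gauss image of a round cylinder. We therefore obtain a necessary and sufficient condition for a Bernstein type theorem.

\begin{cor}
Let $A\subset S^2$ be a measurable set with $|A|<4\pi$. Every properly embedded self-shrinker in $\R^3$ with Gauss image in $A$ is a plane if and only if $A$ contains no great circle.
\end{cor}

\begin{rem}
Theorems \ref{dense} and \ref{ae} fail as stated for immersed surfaces, because of the cylinders over Abresch--Langer curves. We do not know whether these are the only other exceptions.
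\end{rem}

\section{Rigidity results for finite topology}

In this section $M$ is a non-compact, non-flat, properly embedded self-shrinker of finite topology in $\R^3$. Outside a compact set it is a finite disjoint union of annular ends. By Wang \cite[Theorem 1.1]{W3}, each end $E$ is of one of two types. The convergence below is locally smooth with multiplicity one, as $\tau\to\infty$.
\begin{itemize}
\item \emph{Conical:} $\tau^{-1}E$ converges in $\R^3\setminus\{0\}$ to the cone over a smooth embedded closed curve $\Sigma_E\subset S^2$, its link.
\item \emph{Cylindrical:} for some $\om_E\in S^2$, the translates $E-\tau\om_E$ converge to the cylinder of radius $\sqrt2$ with axis $\R\om_E$.
\end{itemize}
For a conical end, $\g$ converges to a unit normal $\g_E$ of the cone. Let $\kappa_E$ be the geodesic curvature of $\Sigma_E$, and define
$$\mathcal I=\{\g_E(\om):\ E\text{ is conical},\ \om\in\Sigma_E,\ \kappa_E(\om)=0\}.$$
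Near a point $\om\in\Sigma_E$, the mean curvature flow $\sqrt{-t}\,E$ is graphical over the tangent plane of the cone for small $-t>0$. It extends smoothly to $t=0$, where it equals the cone.

\begin{lem}\label{finite}
The set $\mathcal I$ is finite.
\end{lem}

\begin{proof}
The scalar mean curvature of the flow solves $\partial_th=\Delta h+|B|^2h$. In graph coordinates near $\om$, this is a uniformly parabolic linear equation whose coefficients are smooth up to $t=0$. At $t=0$ we have $h=\pm\kappa_E/|X|$. By space-like strong unique continuation \cite{EFV}, if $h(\cdot,0)$ vanishes to infinite order at $\om$, then it vanishes near $\om$. So the zeros of $\kappa_E$ of infinite order form an open and closed subset of $\Sigma_E$.

If $\kappa_E$ had infinitely many zeros, this subset would be non-empty, and the cone would be a plane. Two self-shrinking ends smoothly asymptotic to the same regular cone agree outside a compact set \cite{W2}. By analyticity $M$ would be a plane, which is excluded.
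\end{proof}

Fix $v\in S^2\setminus\mathcal I$. We call $(E,\om)$ a \emph{critical pair} if either
\begin{itemize}
\item $E$ is conical, $\om\in\Sigma_E$ and $\g_E(\om)=v$, or
\item $E$ is cylindrical and $\om=\om_E\perp v$.
\end{itemize}
In both cases $\om\perp v$. In the first case $\om$ is a critical point of $\lan\cdot,v\ran$ on $\Sigma_E$. It is non-degenerate, since the second derivative there is $\pm\kappa_E(\om)\ne0$. So there are only finitely many critical pairs $(E_i,\om_i)$. Any divergent sequence in $M$ along which $\g\to v$ has a subsequence in some $E_i$ along which $X/|X|\to\om_i$.

\begin{lem}\label{distinct}
The points $\om_i$ are distinct.
\end{lem}

\begin{proof}
Suppose that $(E,\om)$ and $(E',\om)$ are critical pairs with $E\ne E'$.

If both ends are conical, their flows are graphs over $v^\perp$ near $\om$. They are disjoint for $t<0$ and touch at $t=0$. This contradicts the strong maximum principle.

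Let $E$ be conical and $E'$ cylindrical. The graph function $u(x,t)$ of the flow of $E$ has $u(\om,0)=0$ and $Du(\om,0)=0$. So $E-\tau\om$ contains the graph of $\tau u(\om+x/\tau,-\tau^{-2})$, which converges to $v^\perp$. This plane meets the limiting cylinder of $E'$ transversally. Hence $E$ meets $E'$, a contradiction.

Finally let both ends be cylindrical. In cylindrical coordinates they are given for large $z$ by radius functions $\varrho_1(\theta,z)<\varrho_2(\theta,z)$, which tend smoothly to $\sqrt2$. Equation \eqref{SS} has the form
$$a^{ij}(\varrho,D\varrho)\varrho_{ij}+b(\varrho,D\varrho)-\frac z2\varrho_z=0,\qquad b(\varrho,0)=\frac\varrho2-\frac1\varrho .$$
Thus $w=\varrho_2-\varrho_1>0$ solves $Pw+qw=0$. Here $P=a^{ij}\partial_{ij}+b^i\partial_i-\frac z2\partial_z$ is elliptic, the $b^i$ are bounded, and $q\to1$ as $z\to\infty$. For a large $z_0$ and every $\ep>0$ we have $P(w+\ep z)<0$ on $\{z\ge z_0\}$. So $w+\ep z$ attains its minimum on $\{z=z_0\}$. Letting $\ep\to0$ gives a positive lower bound for $w$, although $w\to0$.
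\end{proof}

\begin{thm}\label{picard}
Let $M$ be a properly embedded self-shrinker of finite topology in $\R^3$ which is neither a plane nor a round cylinder. Then its Gauss map omits at most finitely many points, and all of them belong to $\mathcal I$. In particular, the Gauss map is surjective if no conical end has a link whose geodesic curvature vanishes somewhere.
\end{thm}

\begin{proof}
The Gauss map of a compact embedded surface is surjective, so let $M$ be non-compact. Then it is not standard, and $M\cap\BB_{R_0}$ is not planar. Suppose that $v\notin\mathcal I$ is omitted. We shall construct a function $f$ satisfying \eqref{f} such that
\begin{equation}\label{gap}
\inf_M|\g-N|>0.
\end{equation}
This contradicts Proposition \ref{link} for large $R$. The theorem then follows from Lemma \ref{finite}.

By Lemma \ref{distinct} we may choose disjoint closed caps $U_i\subset S^2$ centered at the $\om_i$. If $E_i$ is conical, take $U_i$ so small that $\om_i$ is the only critical point of $\lan\cdot,v\ran|_{\Sigma_{E_i}}$ in $U_i$. For a large $t_1$ put
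$$V_i=\{p\in E_i:\ |p|\ge t_1,\ p/|p|\in U_i,\ |\g(p)-v|\le1\}.$$

For each $t\ge t_1$, the restriction of $\lan X,v\ran$ to the curve $E_i\cap\partial\BB_t$ has exactly one critical point $q_i(t)$ in $V_i$. For a conical end this follows from smooth convergence and the non-degeneracy of $\om_i$. For a cylindrical end the curve, translated by $-t\om_i$, converges to a round circle. On this circle $\lan X,v\ran$ has two non-degenerate critical points, with normals $v$ and $-v$. In both cases $q_i$ is continuous, $q_i(t)/t\to\om_i$ and $\g(q_i(t))\to v$.

At $q_i(t)$ the tangent of the curve is orthogonal to $v$, $X$ and $\g$. For large $t_1$ the first two of these are independent. So there are continuous functions $a_i,b_i$ with
\begin{equation}\label{ridge}
\g(q_i(t))=a_i(t)v+b_i(t)\frac{q_i(t)}t,\qquad a_i(t)>0.
\end{equation}
Since $v$ is omitted, $b_i$ never vanishes. Let $\sigma_i=\pm1$ be the sign opposite to that of $b_i$.

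Choose a smooth function $\psi$ on $S^2$ which equals $\sigma_i$ in a neighborhood of $U_i$ for every $i$. Choose a smooth function $\phi$ on $[0,\infty)$ with $\phi=0$ on $[0,t_1]$, $0\le\phi'\le1$, and $\phi'=1$ near infinity. Define
$$f=\lan X,v\ran+\ep\,\phi(|X|)\,\psi(X/|X|).$$
Then $|Df-v|\le C\ep$ on $\R^3$, and
\begin{equation}\label{Df}
Df=v+\ep\sigma_i\phi'(|X|)\frac X{|X|}\qquad\text{on }V_i.
\end{equation}

On $M\setminus\bigcup V_i$ the function $|\g-v|$ has a positive lower bound. Indeed, a sequence with $\g\to v$ must diverge, and so has a subsequence in some $V_i$. Fix $\ep>0$ so small that \eqref{f} holds and $|\g-N|$ also has a positive lower bound on this set.

If \eqref{gap} fails, there is therefore a sequence $p_j$ in one $V_i$ with $|\g-N|(p_j)\to0$. Suppose first that it has a limit point $p$, and let $t=|p|$. Then $\g(p)=N(p)$. By \eqref{Df}, the tangent of $E_i\cap\partial\BB_t$ at $p$ is orthogonal to $v$, so $p=q_i(t)$. Comparing \eqref{ridge} with \eqref{Df} gives $\sigma_ib_i(t)\ge0$, contrary to the choice of $\sigma_i$.

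So $p_j$ diverges. Along a subsequence $p_j/|p_j|\to\om\in U_i$ and $\g(p_j)\to\nu$. On either type of end $\nu\perp\om$. By \eqref{Df}, $\nu$ is a positive multiple of $v+\ep\sigma_i\om$. If $E_i$ is cylindrical, then $\om=\om_i$. If $E_i$ is conical, the tangent of its link at $\om$ is orthogonal to $\nu$ and $\om$, hence to $v$, and again $\om=\om_i$. But $\lan v+\ep\sigma_i\om_i,\om_i\ran=\ep\sigma_i\ne0$, which contradicts $\nu\perp\om$. This proves \eqref{gap}.
\end{proof}

\begin{rem}
We do not know whether a point of $\mathcal I$ can actually be omitted, or whether the number of omitted points has a universal bound as in Fujimoto's theorem.
\end{rem}

\section{An example in higher dimensions}

By Theorem \ref{dense}, the closure of the Gauss image of a non-flat properly embedded self-shrinker in $\R^3$ is a great circle or the whole sphere. One might expect a great subsphere in every dimension. This is ruled out by self-shrinkers close to the cone over the Clifford torus. Such self-shrinkers go back to Angenent, Ilmanen and Vel\'azquez, see \cite{I}. We include a short construction in order to verify the property of the Gauss map that we need.

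The hypersurface $\{(x,y)\in\R^2\times\R^2:|y|=u(|x|)\}$ is a self-shrinker if
\begin{equation}\label{ode}
\frac{u''}{1+u'^2}+\frac{u'}r-\frac1u=\frac{ru'-u}2 .
\end{equation}
Put $q=u/r$ and $p=u'$, and let a dot denote $d/d\log r$. Then
\begin{equation}\label{sys}
\dot q=p-q,\qquad\dot p=(1+p^2)\Big(\frac1q-p+\frac{r^2}2(p-q)\Big).
\end{equation}
The constant solution $(1,1)$ corresponds to the cone $u=r$.

\begin{pro}
There is a properly embedded self-shrinker $M^3\subset\R^4$ whose Gauss image contains an open subset of $S^3$ and omits a neighborhood of a great circle. Consequently, for each $n\ge3$, the closure of the Gauss image of $M^3\times\R^{n-3}$ is not a great subsphere.
\end{pro}

\begin{proof}
Let $u_c$ be the regular solution of \eqref{ode} with $u_c(0)=c>0$ and $u_c'(0)=0$. As $c\to0$, the functions $c^{-1}u_c(cs)$ converge to the regular solution of \eqref{ode} with zero right side and initial value $1$. The orbit of this limit solves \eqref{sys} without the term in $r^2$, and starts in the positive quadrant. For this autonomous system the squares $[A^{-1},A]^2$, $A>1$, are forward invariant. The vector field divided by $1+p^2$ has negative divergence, and its only zero in the quadrant is $(1,1)$. By the Poincar\'e--Bendixson theorem the orbit tends to $(1,1)$.

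Put $(\xi,\eta)=(q-1,p-1)$. The linearized autonomous system is $\dot\xi=\eta-\xi$, $\dot\eta=-2\xi-2\eta$. For it, $Q=2\xi^2+\eta^2$ satisfies
$$\dot Q=-4(\xi^2+\eta^2),\qquad\xi\dot\eta-\eta\dot\xi=-(2\xi^2+\xi\eta+\eta^2).$$
Hence there is $a\in(0,1)$ such that, along \eqref{sys}, we have $\dot Q\le-Q$ and $\dot\theta\le-\frac12$ whenever $0<Q\le a$ and $r\le a$. Here $\theta$ is the polar angle of $(\xi,\eta)$.

For a fixed large $s_0$ and all small $c$, the orbit of $u_c$ has $Q<a$ at $r=cs_0$. It never passes through $(\xi,\eta)=0$, by uniqueness. We use the above inequalities on $[cs_0,a]$ and Gronwall's inequality on $[a,10]$. They show that the value of $(\xi,\eta)$ at $r=10$ is continuous in $c$, and spirals infinitely often around the origin as $c\to0$. So there is a closed interval $J$ of values of $c$ over which this point crosses the sector $\{\xi>0,\ |\eta-\xi|\le\xi/10\}$ from one side to the other.

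For $c\in J$ and $r\ge10$ let $Y=r^2(\eta-\xi)/\xi$. Then $\dot\xi=r^{-2}Y\xi$ and
$$\dot Y=Y-\frac{Y^2}{r^2}+r^2(1+p^2)\Big(\frac Y2-\frac Y{r^2}-\frac{2+\xi}{1+\xi}\Big).$$
As long as $|Y|\le10$, the function $\xi$ stays between two positive constants and $p$ stays bounded. Moreover $\dot Y>0$ at $Y=10$ and $\dot Y<0$ at $Y=-10$. Hence the sets of $c\in J$ for which $Y$ first leaves $[-10,10]$ at the upper end, respectively the lower end, are disjoint and relatively open. Each contains an endpoint of $J$. So some $c\in J$ belongs to neither.

For this $c$, the function $u=u_c$ is positive on $[0,\infty)$ and has bounded derivative. It defines a properly embedded self-shrinker diffeomorphic to $\R^2\times S^1$, with Gauss map
$$\g=\frac1{\sqrt{1+u'^2}}\Big(-u'\frac x{|x|},\ \frac y{|y|}\Big).$$
This map omits a neighborhood of the circle $\{y=0\}$. Its image has interior points, because $u'(0)=0$ and $u'(10)>1$.
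\end{proof}

\section{Appendix}

We prove the version of Montel's theorem used in Lemma \ref{landau}, by Zalcman's rescaling method \cite{Z}.

\begin{lem}\label{montel}
Given $C,\delta>0$, there is $\ell>0$ with the following property. Let $F:\DD\to S^2$ be a smooth map with $|\bar\partial F|\le C$ which omits three points at mutual distances at least $\delta$. Then $F(\DD_\ell)$ lies in the cap of angular radius $\frac12$ about $F(0)$.
\end{lem}

\begin{proof}
For $z\in\DD$ let $\ell_F(z)$ be the largest $\ell\le1-|z|$ such that $F$ maps the open disc of radius $\ell$ about $z$ into the closed cap of radius $\frac12$ about $F(z)$. For each $F$ this function has a positive lower bound on $\DD_{1/2}$, by uniform continuity.

Suppose that $\ell_{F_j}(0)\to0$ for a sequence of such maps. Choose $z_j\in\DD_{1/2}$ at which $\ell_{F_j}(z)/(\frac12-|z|)$ is at most twice its infimum. Put $\ell_j=\ell_{F_j}(z_j)$ and $r_j=\frac12(\frac12-|z_j|)$. Then $r_j/\ell_j\to\infty$, and $\ell_{F_j}\ge\ell_j/4$ on the disc of radius $r_j$ about $z_j$.

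The maps $G_j(w)=F_j(z_j+\ell_jw)$ are defined on discs which exhaust $\mathbb C$, and $|\bar\partial G_j|\le C\ell_j\to0$. On any compact set, for large $j$, they send every disc of radius $\frac14$ into a cap of radius $\frac12$. By the Cauchy--Pompeiu formula in a stereographic coordinate centered in that cap, $G_j$ is locally the sum of a uniformly bounded holomorphic function and a function tending uniformly to zero. So a subsequence converges locally uniformly to a holomorphic map $G:\mathbb C\to S^2$.

Since $\ell_j<1-|z_j|$, the distance from $G_j(w)$ to $G_j(0)$ equals $\frac12$ at some point of the closed unit disc. Thus $G$ is not constant. Passing to a further subsequence, the omitted triples converge to three distinct points. If $G$ took one of these values, it would do so with positive local degree, and $G_j$ would take all nearby values for large $j$. Hence $G$ omits three points, contrary to Picard's theorem.
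\end{proof}

\end{document}
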